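\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Fast Distributed Approximation for $k$-Vertex-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{minimum weight $k$-vertex-connected spanning subgraph problem ($k$-VCSS)} asks for the cheapest backbone of a network that survives the failure of any $k-1$ vertices. Its counterpart for edge failures has fast distributed approximation algorithms, beginning with the work of Censor-Hillel and Dory on tree augmentation. They asked for distributed algorithms that augment vertex connectivity. To our knowledge, no sublinear-round approximation for weighted $k$-VCSS was known, even for $k=2$.

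We answer this question for every $k$. We give a deterministic $O(\log^2 k)$-approximation for weighted $k$-VCSS in the CONGEST model that takes $\poly(k)\cdot\tO(D+\sqrt n)$ rounds, where $n$ is the number of vertices and $D$ is the diameter. For every fixed $k$, the ratio is constant and the round complexity is optimal up to polylogarithmic factors. In the same number of rounds we obtain an $O(\log k)$-approximation for raising the vertex connectivity of a given subgraph from $k-1$ to $k$.

Our techniques also give a deterministic algorithm that computes the vertex connectivity $\kappa$ of a network in $\poly(\kappa)\cdot\tO(D+\sqrt n)$ rounds, and an $O(\log^2k)$-approximation for $k$-VCSS on $m$-edge graphs with $m\cdot\poly(k,\log n)$ work and $\poly(k,\log n)$ depth.
\end{abstract}

\section{Introduction}

A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected when any $k-1$ of them are deleted. In $k$-VCSS we are given a weighted $k$-connected graph $G$, and we look for a $k$-connected spanning subgraph of minimum weight. For $k=1$ this is the minimum spanning tree (MST) problem. For larger $k$ it is the basic model of a cheap backbone that tolerates processor crashes, and it has been studied for decades in the sequential setting.

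Distributed network design has so far concentrated on link failures. Censor-Hillel and Dory \cite{CD} gave the first fast distributed algorithms for the tree augmentation problem (TAP), and used them to build 2-edge-connected subgraphs. They closed their paper by asking for distributed algorithms for higher edge connectivity and for vertex connectivity. The first direction led to approximations for the $k$-edge-connected spanning subgraph problem ($k$-ECSS) in $\poly(k)\cdot\tO(D+\sqrt n)$ rounds \cite{Dory,DG19,DG23}.

These algorithms do not extend to vertex failures. They reduce to cuts that contain at most two edges of a spanning tree, whereas deleting one vertex can break a spanning tree into linearly many parts. For vertex cuts, even the task of finding a \emph{single} small cut was solved in $\poly(k)\cdot\tO(D+\sqrt n)$ rounds only recently, by a randomized algorithm \cite{JM}. A network design algorithm must repair \emph{all} small cuts, of which there may be exponentially many, and must do so cheaply. In this paper we show that this is possible within the same time bound, and without randomness.

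\subsection{Our Contributions}

\subsubsection*{Distributed approximation algorithms for vertex connectivity}

Our main result is the following. Throughout, $\tO(\cdot)$ hides factors polylogarithmic in $n$.

\begin{theorem}\label{thm:main}
For every $k\ge2$, there is a deterministic $O(\log^2k)$-approximation algorithm for weighted $k$-VCSS in the CONGEST model that runs in $\poly(k)\cdot\tO(D+\sqrt n)$ rounds.
\end{theorem}

The ratio does not depend on $n$. In particular, for any fixed number of vertex failures, a backbone of weight within a constant factor of the optimum can be built in the time of an MST computation, up to polylogarithmic factors.

The algorithm raises the connectivity one unit at a time, so it also solves the vertex analogue of TAP and its generalization to every $k$.

\begin{theorem}\label{thm:aug}
Let $k\ge2$, and let $H$ be a $(k-1)$-connected spanning subgraph of a weighted $k$-connected graph $G$. There is a deterministic CONGEST algorithm that runs in $\poly(k)\cdot\tO(D+\sqrt n)$ rounds and finds an $O(\log k)$-approximation to the lightest set of edges whose addition makes $H$ $k$-connected.
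\end{theorem}

\subsubsection*{Applications}

The main subroutine also tests connectivity. We obtain a deterministic algorithm that computes the vertex connectivity $\kappa$ in $\poly(\kappa)\cdot\tO(D+\sqrt n)$ rounds (Corollary~\ref{cor:kappa}). Moreover, the whole algorithm consists of forest computations and undirected approximate shortest paths. Hence it also gives a deterministic parallel approximation for $k$-VCSS whose work is near-linear for polylogarithmic $k$ (Corollary~\ref{cor:pram}).

\subsubsection*{Lower bounds}

A simple reduction shows that, for fixed $k$, any polynomial approximation needs $\Omega(D)$ rounds, and needs $\Omega(\sqrt n/\log n)$ rounds on some graphs of logarithmic diameter (Theorem~\ref{thm:lb}). So the dependence on $n$ and $D$ in Theorem~\ref{thm:main} is nearly tight.

\subsection{Technical overview of our algorithms}

Suppose that the current subgraph $H$ is $\ell$-connected. We fix a root $r$ and repair every set of vertices that is cut off from $r$ by $\ell$ vertices. We call such a set an \emph{$r$-fragment}.

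\subsubsection*{Eliminating terminals}

We never list the fragments. Instead we keep a set of \emph{terminals} that meets all of them. A terminal $v$ can be discarded once no $\ell$ vertices separate it from the root and the other terminals. This is a min-cost flow problem of value $\ell+1$. The difficulty is that up to $n$ terminals must solve their flow problems at the same time, and their searches may crowd into the same part of the network.

We resolve the congestion by creating \emph{new} terminals. When too many searches enter the same subtree, we cut it at a few vertices and make these vertices terminals, so that the searches can stop there. This creates far fewer terminals than we later discard. A new terminal does not help a search if it lies in the separator that the search is trying to get past. We therefore recompute the forest periodically, which ensures that each new terminal absorbs only a small part of any flow. In the end every terminal works inside its own region, and every vertex lies in only $\poly(\ell,\log n)$ regions.

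\subsubsection*{Bounding the weight}

We use budgets $B=2^j$ in increasing order, and discard a terminal whenever this costs $O(B)$. Purchases are never undone. A terminal that survives budget $B$ yields a chain of fragments that forms a dual solution of value $B$. The chains of one budget are disjoint, but a cheap edge may cross the chains of many budgets. We show that after deleting half of each chain, every edge is charged only $O(\log \ell)$ times its weight. This is what makes the ratio independent of $n$.

\subsubsection*{Three roots suffice}

After the root $r$ is processed, the remaining separators are those that contain $r$. Using $\ell+1$ roots would lose a factor of $\ell$. We prove that if $n$ is larger than a polynomial in $\ell$ and $\log n$, then three roots are enough, and they can be found in a short list.

\medskip\noindent\textbf{Roadmap:} Section~\ref{sec:probe} solves the simultaneous flow problems. Section~\ref{sec:rooted} gives the algorithm for one root, and Section~\ref{sec:global} proves Theorems~\ref{thm:main} and~\ref{thm:aug}. Applications appear in Section~\ref{sec:app}, lower bounds in Section~\ref{sec:lb}, and open problems in Section~\ref{sec:dis}.

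\subsection{Related Work}

\subsubsection*{Sequential algorithms for $k$-VCSS}

Raising the connectivity one unit at a time, at the loss of a harmonic factor, goes back to Ravi and Williamson \cite{RW}. Fakcharoenphol and Laekhanukit \cite{FL}, building on Kortsarz and Nutov \cite{KN}, gave a polynomial-time $O(\log^2k)$-approximation for all $k$. When $n$ is large compared to $k$, Cheriyan and V\'egh \cite{CV} obtained ratio $6$, and Nutov \cite{Nutov} obtained $4+\eps$. Very recently, Belgi and Nutov \cite{BN} obtained ratio $23$ for all $n$ and $k$. These ratios are better than ours, but the algorithms rely on exact optimization subroutines with no known fast distributed implementation.

Several of our ideas come from this literature. The families of fragments that isolate one terminal play the role of the halo families of \cite{KN,FL}. Discarding terminals that are cheap to connect resembles the algorithms for single-sink connectivity in \cite{CK,ChK}. Our dual chains are produced by Frank's greedy procedure \cite{Frank}. Using a constant number of rooted computations is inspired by \cite{CV}.

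\subsubsection*{Related work in the distributed setting}

\textbf{Edge connectivity:} Table~\ref{tab} lists the known results for weighted $k$-ECSS.

\medskip\noindent\textbf{Vertex cuts:} Censor-Hillel, Ghaffari and Kuhn \cite{CGK} approximate the vertex connectivity within a factor of $O(\log n)$. Jiang and Mukhopadhyay \cite{JM} compute it exactly, with high probability, in $\kappa^3\cdot\tO(D+\sqrt n)$ rounds. Their algorithm also runs many local flow searches at once, following the sequential local algorithms of \cite{Forster}. Jiang and Yun \cite{JY} give a randomized parallel algorithm that finds small vertex cuts using multiplicative weights and shortest paths, and we use the same two tools to compute flows. Maintaining a shrinking set of terminals that meets every minimum cut is an idea of Li and Panigrahi \cite{LP}. A deterministic sequential algorithm with running time $m^{1+o(1)}\kappa$ appears in \cite{JNSY}. All these works look for one cut and do not consider the cost of repairing cuts.

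\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Connectivity & Approximation & Rounds\\\hline
\cite{CD} & edge, $k=2$ & $3$ & $\tO(h_{MST}+\sqrt n)$\\
\cite{DG19} & edge, $k=2$ & $5+\eps$ & $\tO(D+\sqrt n)$\\
\cite{Dory} & edge, any $k$ & $O(k\log n)$ & $\tO(kn)$\\
\cite{DG23} & edge, any $k$ & $O(\log k\log n)$ & $\tO(k(D+k\sqrt n))$\\
\textbf{This paper} & vertex, any $k$ & $O(\log^2k)$ & $\poly(k)\cdot\tO(D+\sqrt n)$\\\hline
\end{tabular}
\caption{Distributed algorithms for weighted spanning subgraphs. Here $h_{MST}$ is the height of the MST.}\label{tab}
\end{table}

\subsection{Preliminaries}

\textbf{The model.} The graph $G=(V,E)$ is also the communication network. Vertices have distinct $O(\log n)$-bit identifiers, and in each synchronous round they may send $O(\log n)$ bits over each edge. Every vertex initially knows the weights $w$ of its edges, and must finally know which of them are chosen. Weights are positive integers bounded by $\poly(n)$. To allow zero weights, multiply all weights by $n^4$ and add $1$.

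\medskip\noindent\textbf{Fragments.} Let $\ell\ge1$, and let $H$ be an $\ell$-connected spanning subgraph of $G$. Edges of $G$ outside $H$ are called \emph{links}. For $S\subseteq V$, let $\Gamma(S)$ be the set of $H$-neighbors of $S$ outside $S$, and write $S^+=S\cup\Gamma(S)$ and $S^*=V\setminus S^+$.

\begin{definition}
A \emph{fragment} is a nonempty set $S$ with $|\Gamma(S)|=\ell$ and $S^*\ne\emptyset$. Its neighborhood $\Gamma(S)$ is a \emph{separator}. It is an \emph{$r$-fragment} if $r\in S^*$. A link \emph{covers} $S$ if it joins $S$ to $S^*$.
\end{definition}

If $n\ge\ell+2$, then $H$ is $(\ell+1)$-connected exactly when it has no fragment.

\begin{lemma}\label{lem:uncross}
Let $S$ and $S'$ be fragments of $H$.
\begin{enumerate}
\item[(a)] $S^*$ is a fragment, and $(S^*)^*=S$.
\item[(b)] If $S\cap S'\neq\emptyset$ and $S^*\cap S'^*\neq\emptyset$, then $S\cap S'$ and $S\cup S'$ are fragments, with $(S\cap S')^*=S^*\cup S'^*$ and $(S\cup S')^*=S^*\cap S'^*$.
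\item[(c)] For a set $A$ of links, the fragments of $H+A$ (for the same $\ell$) are the fragments of $H$ that $A$ does not cover. Their neighborhoods are the same in both graphs.
\end{enumerate}
\end{lemma}

\begin{proof}
Any nonempty $U$ with $U^*\neq\emptyset$ has $|\Gamma(U)|\ge\ell$. This gives (a), since $\Gamma(S^*)\subseteq\Gamma(S)$. It gives (c), since adding edges can only enlarge a neighborhood. For (b), the sets $(S^+\cap S'^+)\setminus(S\cap S')$ and $(S^+\cup S'^+)\setminus(S\cup S')$ have total size $2\ell$, and they contain $\Gamma(S\cap S')$ and $\Gamma(S\cup S')$ respectively. So both containments are equalities, and both sets have size $\ell$.
\end{proof}

We compare our solutions with the value
\[
\tau(H)=\min\Big\{\sum_e w(e)x_e\;:\;x\ge0,\ \sum_{e\text{ covers }S}x_e\ge1\text{ for every fragment }S\Big\}.
\]
It is at most the weight of an optimal augmentation, and it does not increase when edges are added to $H$.

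\medskip\noindent\textbf{Distributed primitives.} A graph is \emph{$\rho$-embedded} if each of its nodes is hosted by a vertex of $G$, no vertex hosts more than $\rho$ nodes, and adjacent nodes have equal or adjacent hosts.

\begin{lemma}\label{lem:prim}
The following tasks can be done deterministically in all components of a $\rho$-embedded graph at once, in $\poly(\rho,1/\eps)\cdot\tO(D+\sqrt n)$ rounds.
\begin{enumerate}
\item[(P1)] Compute a spanning tree, rooted at a prescribed node.
\item[(P2)] Compute sums or minima of $O(\log n)$-bit values over the component and over all subtrees of a rooted spanning tree.
\item[(P3)] Given a source and polynomially bounded positive integer edge lengths, compute a $(1+\eps)$-approximate shortest path tree, together with its distances.
\end{enumerate}
\end{lemma}

\begin{proof}
For subgraphs of the network itself, (P1) and (P2) take $\tO(D+\sqrt n)$ deterministic rounds \cite{KP,GZ}. A $(1+\eps)$-approximate single-source shortest path tree takes $\tO(\eps^{-2}(D+\sqrt n))$ deterministic rounds \cite{RGHZL}. Replace each vertex of $G$ by a clique of size $\rho+1$, and each edge by a complete bipartite graph. The new network contains the embedded graph and has diameter at most $D+1$. The network $G$ simulates it with slowdown $O(\rho^2)$. For (P3), use the spare copy of $G$ to join all the sources by edges of negligible length, and give all unused edges a huge length.
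\end{proof}

Subtree sums also allow us to mark and orient the tree path between two given nodes.

\section{Solving Many Flow Problems at Once}\label{sec:probe}

Fix $H$, $\ell$ and a root $r$. A set $T\subseteq V\setminus\{r\}$ of \emph{terminals} is \emph{valid} if it meets every $r$-fragment. For $v\in T$, let $\cL(v)$ be the family of $r$-fragments $S$ with $S\cap T=\{v\}$.

We use the parameters
\[
\eps=\frac1{20(\ell+1)},\qquad q=(2\ell+1)2^a,\qquad s=\lceil\sqrt q\,\rceil,
\]
where $a$ is the smallest integer for which $q\ge10^4(\ell+1)^4\ln n$.

\begin{lemma}\label{lem:probe}
Suppose we are given a valid set $T$, a set $X\subseteq T$, a budget $B\in[1/4,\poly(n)]$ that is a power of two, and an integer $\Lambda\ge1$. In $\poly(\ell,\Lambda)\cdot\tO(D+\sqrt n)$ deterministic rounds, we can compute a set $T'$ with $T\subseteq T'\subseteq V\setminus\{r\}$ and $|T'\setminus T|\le q|X|/\Lambda$, and one of the following outcomes for each $v\in X$.
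\begin{itemize}
\item \emph{Failure.} In this case no set of links of weight at most $B$ covers all of $\cL(v)$, where $\cL(v)$ is defined with respect to $T$.
\item \emph{Success.} In this case we obtain a set $A_v$ of links with $w(A_v)\le2B$, and a set $\out(v)\subseteq T'\setminus\{v\}$ of size at most $2\ell+1$. Every $r$-fragment of $H+A_v$ that contains $v$ meets $\out(v)$.
\end{itemize}
Moreover, $\sum_v|A_v|\le n\cdot\poly(\ell,\Lambda,\log n)$.
\end{lemma}

We call the computation of a terminal $v\in X$ its \emph{probe}. All probes run together for $q$ \emph{steps}, grouped into at most $s$ \emph{epochs} of at most $s$ steps each. A probe that fails stops. In this section $T_0$ is the input set of terminals, $T$ is the current set, and $T'$ is the final one. Since $T$ only grows, it remains valid.

\subsection{Building the Regions}

The probe of $v$ keeps a \emph{region} $R_v\subseteq V$, which is initially empty. An \emph{exit path} of $v$ is a simple path in $G$ that starts at $v$, has all its inner vertices in $R_v$, and ends outside $R_v\cup\{v\}$.

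\paragraph{The start of an epoch.} We compute a spanning forest $F$ of $H-(T\cup\{r\})$. Each tree of $F$ is adjacent in $H$ to $r$ or to at least $\ell+1$ terminals, since otherwise it would be an $r$-fragment with no terminal. If a tree is not adjacent to $r$ and is adjacent to exactly $\ell+1$ terminals, we add its vertices to the region of each of these terminals that is running a probe.

\paragraph{A step.} Each probe $v$ chooses an exit path, as described in Section~\ref{sec:paths}. If the last vertex $z$ of the path is not in $T\cup\{r\}$, then $v$ \emph{requests} $z$.

Root the trees of $F-T$, and let $\sigma(u)$ be the number of requests made in this step to vertices in the subtree of $u$. We \emph{promote} $u$, that is, add it to $T$, if
\begin{equation}\label{eq:promote}
\lfloor\sigma(u)/\Lambda\rfloor>\sum_{u'\text{ child of }u}\lfloor\sigma(u')/\Lambda\rfloor .
\end{equation}
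The trees of $F-T$ after the promotions are called \emph{pieces}. If $v$ requested $z$ and $z$ was not promoted, then $v$ \emph{receives} the piece containing $z$, and adds its vertices to $R_v$.

\begin{claim}\label{cl:regions}
The following properties hold.
\begin{enumerate}
\item[(a)] At most $q|X|/\Lambda$ vertices are promoted.
\item[(b)] Every vertex lies in at most $\rho=q\Lambda+s(\ell+1)$ regions. Each $R_v$ is disjoint from $T_0\cup\{r\}$, and $G[R_v\cup\{v\}]$ is connected.
\item[(c)] The pieces that $v$ receives in one epoch are pairwise disjoint.
\item[(d)] Every piece that $v$ receives has one of two types. A piece of \emph{type 1} is adjacent in $H$ to a terminal promoted in the same epoch. A piece of \emph{type 2} is adjacent in $H$ to $r$, or to at least $\ell+1$ terminals other than $v$.
\end{enumerate}
\end{claim}

\begin{proof}
The left side of \eqref{eq:promote} is never smaller than the right side. Summed over all $u$, the differences telescope to at most $|X|/\Lambda$. This proves (a).

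Consider a piece with top vertex $u$, and let $u_1,u_2,\dots$ be the children of its vertices that were just promoted. No vertex of the piece satisfies \eqref{eq:promote}, so $\lfloor\sigma(u)/\Lambda\rfloor=\sum_i\lfloor\sigma(u_i)/\Lambda\rfloor$. Hence the piece gets $\sigma(u)-\sum_i\sigma(u_i)<\Lambda$ requests. Thus a vertex joins fewer than $\Lambda$ regions in each step, and at most $\ell+1$ regions at the start of each epoch. The rest of (b) is immediate from the construction.

During an epoch, the partition into pieces only gets finer. If a piece received by $v$ met an earlier one, it would be contained in it. The requested vertex would then already be in $R_v$, which is impossible. This proves (c).

A piece that is a proper part of a tree of $F$ has type 1. Otherwise it is a whole tree of $F$. It was not added to $R_v$ at the start of the epoch, since $v$ requested one of its vertices. So it is adjacent to $r$, or to more than $\ell+1$ terminals, or to exactly $\ell+1$ terminals none of which is $v$.
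\end{proof}

\subsection{Choosing the Paths}\label{sec:paths}

We choose paths by the multiplicative weights method, as in \cite{GK}. The probe of $v$ has one \emph{resource} for every vertex of $V\setminus\{v,r\}$, and one more resource $\star$ for the budget. A path $P$ uses an amount $b_P(u)=1$ of each vertex resource $u$ on it, and an amount $b_P(\star)=w(P\setminus H)/B$ of the budget. It uses no other resource.

Each resource $u$ has a price $y(u)$, initially $1$. Let $Y$ be the sum of all prices, and define
\[
\len(P)=\sum_u b_P(u)\,y(u)+\eps Y\,b_P(\star),
\]
where the sum includes $u=\star$.

In each step, the probe finds an exit path $P$ and an estimate $\lambda\ge\len(P)$ such that
\begin{equation}\label{eq:approx}
\lambda\le(1+\eps)\Big(\min_{\text{exit paths }P'}\len(P')+\frac{\eps Y}{\ell+1}\Big).
\end{equation}
If no path is found, or if $\lambda>(1+4\eps)Y/(\ell+1)$, the probe fails. Otherwise it chooses $P$, and multiplies each price $y(u)$ by $1+\eps^2b_P(u)$. We only need \eqref{eq:approx} when the minimum in it is at most $Y$. The implementation is given in Section~\ref{sec:time}.

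\begin{claim}\label{cl:fail}
If a set $A$ of links with $w(A)\le B$ covers all of $\cL(v)$, then the probe of $v$ does not fail.
\end{claim}

\begin{proof}
If $\{v,r\}\in H$, this edge is an exit path of length $0$. So assume that $\{v,r\}\notin H$.

We show that $H+A$ contains $\ell+1$ edge-disjoint paths from $v$ to $(T_0\setminus\{v\})\cup\{r\}$ that share no vertex except $v$ and $r$. If not, Menger's theorem gives at most $\ell$ elements that meet all such paths. They form a set $Z\subseteq V\setminus\{v,r\}$, possibly together with the link $\{v,r\}$. The set $Z$ separates $v$ from $r$ in $H$. Hence $|Z|=\ell$, and the link is not one of the elements. The component of $v$ in $(H+A)-Z$ is then a member of $\cL(v)$ that $A$ does not cover, a contradiction.

Cut each of the $\ell+1$ paths at its first vertex outside $R_v\cup\{v\}$. Such a vertex exists by Claim~\ref{cl:regions}(b). The resulting exit paths together use at most one unit of every resource, so their total length is at most $(1+\eps)Y$. By \eqref{eq:approx},
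\[
\lambda\le(1+\eps)(1+2\eps)\frac{Y}{\ell+1}\le(1+4\eps)\frac{Y}{\ell+1}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:load}
If the probe does not fail, its $q$ paths together use at most $Q=(1+8\eps)q/(\ell+1)$ units of every resource.
\end{claim}

\begin{proof}
A chosen path has $\len(P)\le Y$, and therefore $b_P(\star)\le1/\eps$. Thus $\eps^2b_P(u)\le\eps$ for every resource $u$. We have $\ln(1+x)\ge(1-\eps)x$ for $0\le x\le\eps$. So a resource whose total use is $b$ ends with $\ln y(u)\ge(1-\eps)\eps^2b$.

Initially $Y\le n$. Each step increases $Y$ by at most $\eps^2\len(P)\le\eps^2(1+4\eps)Y/(\ell+1)$. Since $y(u)\le Y$,
\[
b\le\frac1{1-\eps}\Big(\frac{\ln n}{\eps^2}+\frac{(1+4\eps)q}{\ell+1}\Big)\le800(\ell+1)^2\ln n+\frac{(1+6\eps)q}{\ell+1}.
\]
By the choice of $q$, the first term is at most $q/(10(\ell+1)^2)=2\eps q/(\ell+1)$.
\end{proof}

\subsection{From Paths to Links}

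Consider a probe that did not fail. Some of its paths end at requested vertices rather than at terminals. We repair this in three stages.
\begin{enumerate}
\item Cut each path at its first vertex after $v$ that lies in $T'\cup\{r\}$, if there is one. A path with no such vertex is \emph{unfinished}. It ends in the piece that $v$ received for it.
\item Extend each unfinished path whose piece has type 1. The extension is a path of $H$ through the piece, and its \emph{target} is an adjacent terminal promoted in the epoch in which the piece was received.
\item Extend the remaining unfinished paths through their pieces, one at a time. The target is $r$ if the piece is adjacent to $r$. Otherwise, take $\ell+1$ adjacent terminals other than $v$, and let the target be the one at which the fewest finished walks currently end.
\end{enumerate}
An extension stops as soon as it reaches a vertex of $T'\cup\{r\}$, even if this is not its target. We obtain $q$ walks from $v$ to $(T'\setminus\{v\})\cup\{r\}$, with no inner vertex in $T'\cup\{r\}$.

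\begin{claim}\label{cl:walks}
The walks visit each vertex other than $v$ and $r$ at most $2^{a+1}$ times in total. Their links, counted with multiplicity, have weight at most $2^{a+1}B$.
\end{claim}

\begin{proof}
After the first stage, every vertex other than $v$ and $r$ has at most $Q$ visits. By Claim~\ref{cl:regions}(c), a vertex lies in the piece of at most one extension per epoch, which adds at most $s$ visits. A terminal is a target in the second stage only for paths of the epoch in which it was promoted, which adds at most $s$ more. So a vertex that is never a target in the third stage has at most $Q+2s$ visits.

Now let $t$ be a terminal that is a target in the third stage, and consider the last time it is chosen. All visits to $t$ are ends of walks. At that time at most $q/(\ell+1)$ walks end at $t$, because $t$ is the least used of $\ell+1$ terminals. Afterwards, $t$ is reached only by that extension and by at most $s$ extensions whose pieces contain $t$. So again it has at most $Q+2s$ visits.

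Since $\sqrt q\ge100(\ell+1)^2$, we have $2s\le2\eps q/(\ell+1)$. Therefore
\[
Q+2s\le\frac{(1+10\eps)q}{\ell+1}\le\frac q{\ell+1/2}=2^{a+1}.
\]
The extensions contain no links, so the bound on the weight follows from Claim~\ref{cl:load}.
\end{proof}

We round the walks by repeated Euler splitting, a standard way to round flows in parallel \cite{Cohen}. View the walks as a directed multigraph. Continue every walk that ends at a terminal by a \emph{virtual arc} to $r$. Then $v$ has $(2\ell+1)2^a$ outgoing arcs, and $r$ has the same number of incoming arcs. Add loops so that every other visited vertex has in-degree and out-degree exactly $2^{a+1}$.

To \emph{halve} this multigraph, pair up the incoming arcs at every vertex, and separately pair up the outgoing arcs. Form a graph whose nodes are the pairs, in which every arc joins its outgoing pair to its incoming pair. This graph is bipartite and 2-regular. Traverse each of its cycles in one direction, and divide the arcs into those traversed from tail to head and those traversed from head to tail. Each class contains one arc of every pair, so it has exactly half of every in-degree and out-degree. Keep the class whose links are lighter.

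After $a$ halvings, $v$ has out-degree $2\ell+1$, $r$ has in-degree $2\ell+1$, and the other vertices have in-degree and out-degree $2$. Let $A_v$ be the set of links that remain, and let $\out(v)$ be the set of tails of the remaining virtual arcs.

\begin{claim}\label{cl:success}
The sets $A_v$ and $\out(v)$ have the properties required for success in Lemma~\ref{lem:probe}.
\end{claim}

\begin{proof}
By Claim~\ref{cl:walks}, $w(A_v)\le2^{a+1}B/2^a=2B$. Clearly $|\out(v)|\le2\ell+1$. Suppose that $S$ is an $r$-fragment of $H+A_v$ that contains $v$ and avoids $\out(v)$. By flow conservation, at least $2\ell+1$ arcs leave $S$. None of them is virtual, so all of them enter $\Gamma(S)$. But $\Gamma(S)$ consists of $\ell$ vertices other than $v$ and $r$, each of in-degree at most $2$. This is a contradiction.
\end{proof}

\subsection{Time Analysis}\label{sec:time}

\begin{proof}[Proof of Lemma~\ref{lem:probe}]
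Correctness follows from Claims~\ref{cl:regions}, \ref{cl:fail} and~\ref{cl:success}. Every link of $A_v$ comes from an arc whose tail is in $R_v\cup\{v\}$. Hence $\sum_v|A_v|\le\sum_v(2|R_v|+2\ell+1)\le(2\rho+2\ell+1)n$. It remains to implement the probes with $\poly(\rho)$ applications of Lemma~\ref{lem:prim}.

\emph{Regions.} The forest $F$ and the values $\sigma$ are computed by (P1) and (P2). A piece learns its fewer than $\Lambda$ requesters, and up to $\ell+2$ of its adjacent terminals, by repeatedly computing minima. After each change, every vertex tells its neighbors whether it is a terminal and which regions contain it.

\emph{Paths.} By Claim~\ref{cl:regions}(b), the disjoint union of the graphs $G[R_v\cup\{v\}]$ is $(\rho+1)$-embedded, and the probe of $v$ works in its own component. The price of a vertex is determined by the number of chosen paths that contain it. A vertex of $R_v$ stores this number. Outside $R_v$, the number is nonzero only for the at most $q$ last vertices of earlier paths, and $v$ broadcasts their list in its component. Thus $Y$ is obtained from $q+1$ counts, and $y(\star)$ from the link weights of at most $q$ paths.

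To obtain edge lengths, split the price of each inner vertex equally between the two path edges at it, and put the price of the last vertex on the last edge. Discard edges longer than $Y$, and round all other lengths up to positive multiples of $\eps Y/((\ell+1)n)$. This changes the length of a simple path by at most $\eps Y/(\ell+1)$. Apply (P3) from $v$. Each vertex of the component then adds the length of its best edge leaving the component, and the minimum of these values gives $P$ and $\lambda$ satisfying \eqref{eq:approx}.

\emph{Rounding.} Each of the at most $q$ cuts and extensions is a tree path computation in the component of $v$. In a halving, the pairs at $v$ and at the non-terminals are hosted by these vertices. A terminal may serve many probes, so the pairs at the other terminals and at $r$ are hosted by $v$. At most $q$ non-virtual arcs, other than loops, enter these pairs. We route each of them to $v$ along its own copy of a spanning tree path of $G[R_v\cup\{v\}]$. This gives a $\poly(\rho)$-embedded subdivision of the graph of pairs. We orient each cycle by computing a spanning path and rooting it at one end. The two classes are compared by (P2).
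\end{proof}

\section{An $O(\log k)$-approximation for Rooted Augmentation}\label{sec:rooted}

In this section and the next, $G$ is $(\ell+1)$-connected. We show how to cover all $r$-fragments.

\begin{lemma}\label{lem:pass}
There is a deterministic algorithm $\textsc{Pass}(r)$ that runs in $\poly(\ell)\cdot\tO(D+\sqrt n)$ rounds and adds links to $H$ so that no $r$-fragment remains. It adds at most $n\cdot\poly(\ell,\log n)$ links, and their weight is $O(\log(\ell+1))\cdot\tau(H)$.
\end{lemma}

\subsection{The Algorithm}

A successful terminal $v$ can be discarded provided that the terminals of $\out(v)$ are kept. To discard many terminals together, we color them in the spirit of Linial \cite{Linial}.

A difference of two identifiers has $O(\log n)$ prime divisors. Hence, among the first $O(\ell\log n)$ primes there is a prime $p$ that divides none of the numbers $\mathrm{id}(v)-\mathrm{id}(u)$ with $u\in\out(v)$. Give $v$ the color $(p,\mathrm{id}(v)\bmod p)$. The number of possible colors is $\chi=\poly(\ell,\log n)$. If $u$ and $v$ have the same color, then $u\notin\out(v)$. We set $\Lambda=2q\chi$.

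\begin{algorithm}[h]
\caption{$\textsc{Pass}(r)$}
\begin{algorithmic}[1]
\State $T\gets V\setminus\{r\}$
\For{$B=\frac14,\frac12,1,2,\dots$, up to the first power of two that is at least $w(E)$}
\State $X\gets T$
\While{$X\ne\emptyset$}
\State apply Lemma~\ref{lem:probe} to obtain $T'$; let $X_{\mathrm{fail}}$ be the set of terminals that fail
\State $I\gets$ a largest color class of successful terminals
\State add $\bigcup_{v\in I}A_v$ to $H$
\State $X\gets\big(X\setminus(X_{\mathrm{fail}}\cup I)\big)\cup(T'\setminus T)$
\State $T\gets T'\setminus I$
\EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

We call an iteration of the outer loop a \emph{scale}, and an iteration of the inner loop a \emph{phase}.

\subsection{Correctness Proof}

\begin{claim}\label{cl:valid}
The set $T$ is always valid, and no $r$-fragment remains at the end.
\end{claim}

\begin{proof}
An $r$-fragment $S$ that remains after a phase was an $r$-fragment before it, so it contains an old terminal $v$. If $v\in I$, then $S$ also meets $\out(v)\subseteq T'\setminus I$. So $T$ stays valid.

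At the end of a scale, $T$ consists of the terminals that failed during that scale. In the last scale no terminal fails, since the set of all links has weight at most $B$ and covers every fragment. Thus $T$ ends empty, and by validity there is no $r$-fragment.
\end{proof}

\begin{claim}\label{cl:phases}
A scale that starts with $\nu$ terminals has $O(\chi\log n)$ phases, and adds links of weight at most $4B\nu$.
\end{claim}

\begin{proof}
In a phase, $|X_{\mathrm{fail}}|+|I|\ge|X|/\chi$, whereas at most $q|X|/\Lambda=|X|/(2\chi)$ terminals are created. So $|X|$ decreases by at least $(|X_{\mathrm{fail}}|+|I|)/2\ge|X|/(2\chi)$. This bounds the number of phases. It also shows that the sizes of the sets $I$ sum to at most $2\nu$, and each of their members adds weight at most $2B$.
\end{proof}

There are $O(\log n)$ scales, and the sizes of the color classes can be counted over a BFS tree. This gives the bounds on the running time and on the number of links in Lemma~\ref{lem:pass}.

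\subsection{Approximation Ratio}

For a failure $f$, let $v_f$ be the terminal that failed and let $B_f$ be the budget. Let $H_f$, $T_f$ and $\cL_f$ denote $H$, $T$ and $\cL(v_f)$ at the start of that phase.

The first scale adds no link, because there $2B<1$. Each later scale starts with the terminals that failed in the previous one. By Claim~\ref{cl:phases}, the total weight added is at most
\begin{equation}\label{eq:cost}
8\sum_fB_f .
\end{equation}
We bound this sum by attaching a chain of fragments to every failure. The chains are used only in the analysis. By Lemma~\ref{lem:uncross}(c), all the fragments below are fragments of the initial graph $H$, and the notation $\Gamma(S)$, $S^+$, $S^*$ is unambiguous.

\subsubsection*{The chain of a failure}

Replace each link by two opposite \emph{arcs} of the same weight. The arc $(u,u')$ \emph{covers} $S$ if $u\in S$ and $u'\in S^*$.

\begin{claim}\label{cl:chain}
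For each failure $f$ there are sets $S_f(t)\in\cL_f$, for $t\in[0,B_f]$, that increase with $t$ and have the following properties. Write $M_f=S_f(B_f)$.
\begin{enumerate}
\item[(a)] Each arc $e$ covers $S_f(t)$ for a set of times $t$ of measure at most $w(e)$.
\item[(b)] For each $u\in M_f$ there is a set $P_f(u)$ of arcs of weight at most $B_f$ that covers every member of $\cL_f$ not containing $u$. No arc of $P_f(u)$ covers $M_f$.
\end{enumerate}
\end{claim}

\begin{proof}
The family $\cL_f$ is nonempty. Its members contain $v_f$ and are $r$-fragments, so by Lemma~\ref{lem:uncross}(b) it is closed under union and intersection. An arc that covers the intersection of two members covers one of them.

We run a Dijkstra-like process, following \cite{Frank}. Put $t_0=0$. Given arcs $e_0,\dots,e_{i-1}$, let $C_i$ be the unique minimal member of $\cL_f$ that none of them covers. Then $C_0\subset C_1\subset\cdots$. For a vertex $u$ of one of these sets, let $d(u)=t_j$, where $j$ is the first index with $u\in C_j$. Let $e_i=(u_i,u_i')$ be an arc covering $C_i$ that minimizes $d(u_i)+w(e_i)$, and let $t_{i+1}$ be this minimum. We have $t_{i+1}\ge t_i$, since either $u_i$ is new in $C_i$, or $e_i$ also covers $C_{i-1}$. The process stops when every member is covered. Put $S_f(t)=C_i$ for $t\in[t_i,t_{i+1})$.

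An arc $e=(u,u')$ covers a consecutive run of the sets $C_i$, starting at time $d(u)$. If $C_i$ is the last set in the run, then $t_{i+1}\le d(u)+w(e)$. This proves (a).

Next, suppose that $S\in\cL_f$ contains $u_i$ but is not covered by $e_i$. Then $u_i'\in S^+$, so $e_i$ does not cover $S\cup C_i$. The arcs $e_0,\dots,e_{i-1}$ start in $C_i$ and do not cover $C_i$, so they do not cover $S\cup C_i$ either. Hence
\begin{equation}\label{eq:next}
C_{i+1}\text{ exists, and }C_{i+1}\subseteq S\cup C_i .
\end{equation}
Define $P_f(u)=\emptyset$ for $u\in C_0$, and $P_f(u)=P_f(u_i)\cup\{e_i\}$ for $u\in C_{i+1}\setminus C_i$. We show by induction that $P_f(u)$, whose weight is at most $d(u)$, covers every member $S$ that does not contain $u$. If $u_i\notin S$, then $P_f(u_i)$ covers $S$. Otherwise $e_i$ covers $S$, by \eqref{eq:next}.

If $e_i$ is the last arc of the process, the same argument shows that $P_f(u_i)\cup\{e_i\}$ covers all of $\cL_f$. Since the probe failed, $t_{i+1}>B_f$. So $S_f(t)$ is defined on all of $[0,B_f]$. Finally, if $M_f=C_j$ and $u\in M_f$, then $d(u)\le B_f$ and $P_f(u)\subseteq\{e_0,\dots,e_{j-1}\}$. This proves (b).
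\end{proof}

\begin{claim}\label{cl:meet}
Let $f$ be a failure, and let $S$ be an $r$-fragment of $H_f$ that meets $M_f$. Then $S\cap M_f\in\cL_f$, and in particular $v_f\in S$. If in addition $S^*$ meets $M_f$, then $S\subseteq M_f^+$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:uncross}(b), $S\cap M_f$ is an $r$-fragment of $H_f$. So it contains a terminal of $T_f$, which can only be $v_f$.

Suppose that $S^*$ meets $M_f$ and that $S\not\subseteq M_f^+$. Then both $M_f\cap S^*$ and $M_f^*\cap S$ are nonempty. Applying Lemma~\ref{lem:uncross}(b) to $M_f$ and $S^*$ shows that $M_f\cap S^*$ is an $r$-fragment of $H_f$. It must also contain $v_f$, which contradicts $v_f\in S$.
\end{proof}

\begin{claim}\label{cl:disjoint}
If $f$ and $g$ are distinct failures of the same scale, then $M_f\cap M_g=\emptyset$.
\end{claim}

\begin{proof}
Assume that $g$ does not occur in an earlier phase than $f$. A terminal that fails stays in $T$ and is not probed again during the scale. Hence $v_f\in T_g\setminus\{v_g\}$, and so $v_f\notin M_g$. Since $M_g$ is an $r$-fragment of $H_f$, Claim~\ref{cl:meet} shows that it does not meet $M_f$.
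\end{proof}

\subsubsection*{Removing the overlaps between scales}

For a failure $g$, let $\delta_g=B_g/(6(\ell+1))$. A time $t\in[0,B_g]$ is \emph{bad} for $g$ if one of the following holds.
\begin{enumerate}
\item[(B1)] $t>B_g-\delta_g$, or some vertex of $\Gamma(M_g)$ lies in $S_g(t+\delta_g)^+\setminus S_g(t)^+$.
\item[(B2)] Some failure $f$ with $B_f\le\delta_g$ satisfies $v_f\in S_g(t)\subseteq M_f^+$ and $M_f\not\subseteq S_g(t)$.
\end{enumerate}
All other times are \emph{good}.

\begin{claim}\label{cl:good}
The good times for $g$ have measure at least $B_g/2$.
\end{claim}

\begin{proof}
The sets $S_g(t)^+$ increase with $t$, and $|\Gamma(M_g)|=\ell$. So the times satisfying (B1) have measure at most $(\ell+1)\delta_g$.

Fix a failure $f$ that makes some time satisfy (B2). It belongs to an earlier scale, so every $S_g(t)$ is an $r$-fragment of $H_f$. The chain of $g$ takes finitely many values. Let $S$ be the largest one that satisfies (B2) with $f$, and pick $u\in M_f\setminus S$. For every $t$ that satisfies (B2) with $f$, the set $S_g(t)\cap M_f$ belongs to $\cL_f$ and does not contain $u$. So some arc of $P_f(u)$ covers it. This arc does not cover $M_f$, and therefore it covers $S_g(t)$. By Claim~\ref{cl:chain}(a), applied to $g$, these times have measure at most $w(P_f(u))\le B_f$.

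Now consider all such failures $f$ of one scale. Choose a witnessing time for each, and let $f'$ have the latest one. Every $v_f$ then lies in $M_{f'}^+$. For $f\ne f'$, Claim~\ref{cl:disjoint} gives $v_f\in\Gamma(M_{f'})$. So each scale contains at most $\ell+1$ such failures. Summing over the scales with budget at most $\delta_g$, the times satisfying (B2) have measure at most $2(\ell+1)\delta_g$.

In total, the bad times have measure at most $3(\ell+1)\delta_g=B_g/2$.
\end{proof}

For an arc $e$, let $c_g(e)$ be the measure of the good times $t$ at which $e$ covers $S_g(t)$. Let $L=\lceil\log_2(6(\ell+1))\rceil$.

\begin{claim}\label{cl:charge}
Every arc $e$ satisfies $\sum_gc_g(e)\le2(L+1)\,w(e)$.
\end{claim}

\begin{proof}
Let $e=(u,u')$. If $c_g(e)>0$ then $u\in M_g$, so by Claim~\ref{cl:disjoint} each scale contributes at most one nonzero term. Each term is at most $\min\{B_g,w(e)\}$. The scales with $B_g\le w(e)$ contribute at most $2w(e)$ in total. There are at most $L$ scales with $\delta_g\le w(e)<B_g$.

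It remains to consider failures $f$ with $c_f(e)>0$ and $w(e)<\delta_f$. We first show that $u'\in M_f$ for each of them. Let $t$ be a good time at which $e$ covers $S_f(t)$. The arc cannot cover the chain throughout $[t,t+\delta_f]$, so $u'\in S_f(t+\delta_f)^+\subseteq M_f^+$. Since $u'\notin S_f(t)^+$ and (B1) does not hold, $u'\notin\Gamma(M_f)$. Hence $u'\in M_f$.

Suppose that two of these failures, $f$ and $g$, have $B_f\le\delta_g$. Let $S=S_g(t)$ be covered by $e$ at a time $t$ that is good for $g$. Then $S$ is an $r$-fragment of $H_f$, with $u\in S\cap M_f$ and $u'\in S^*\cap M_f$. Claim~\ref{cl:meet} gives $v_f\in S\subseteq M_f^+$. Also $M_f\not\subseteq S$, because $u'\notin S$. Thus $t$ satisfies (B2), a contradiction.

So the budgets of these failures differ by a factor smaller than $6(\ell+1)$, and there are at most $L$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pass}]
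Only the bound on the weight is left. Let $x$ attain $\tau(H)$ for the initial graph $H$, and give each arc the value of its link. Every $S_g(t)$ is covered by arcs of total value at least $1$. Integrating over the good times and using Claims~\ref{cl:good} and~\ref{cl:charge}, we get
\[
\sum_g\frac{B_g}2\le\sum_g\sum_{\text{arcs }e}x_e\,c_g(e)\le4(L+1)\,\tau(H).
\]
By \eqref{eq:cost}, the links added have weight at most $64(L+1)\,\tau(H)$.
\end{proof}

\section{An $O(\log^2k)$-approximation for $k$-VCSS}\label{sec:global}

After $\textsc{Pass}(r)$, every separator contains $r$. Indeed, if a separator avoided $r$, then deleting it would leave a component without $r$, and this component would be an $r$-fragment. We therefore look for a few roots that do not lie in a common separator.

\subsection{Choosing Three Roots}

\begin{lemma}\label{lem:pairs}
Let $H$ be $\ell$-connected, and let $N$ be a set of at most $d$ vertices that meets every fragment. Then every set $W$ of $2d^2\ell^2(d+1)+2$ vertices contains two vertices that lie in no common separator.
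\end{lemma}

\begin{proof}
For every fragment $S$, both $S$ and $S^*$ meet $N$. Fix $b,b'\in N$ such that some fragment $S$ has $b\in S$ and $b'\in S^*$. Fix also $\ell$ internally disjoint paths from $b$ to $b'$. For any such fragment $S$, the set $\Gamma(S)$ consists of exactly one inner vertex from each path. The vertices before it on the path are in $S$, and those after it are in $S^*$.

Fix two of the paths, $P$ and $P'$. On each of them, number the inner vertices that belong to $W$, starting from the side of $b$. Call $(i,j)$ \emph{realized} if, for some fragment $S$ as above, $\Gamma(S)$ contains vertex number $i$ of $P$ and vertex number $j$ of $P'$.

We claim that at most $2(d+1)$ realized pairs have the same sum $i+j$. Otherwise, by taking every second one, we find realized pairs $(i_1,j_1),\dots,(i_{d+2},j_{d+2})$ with $i_{h+1}\ge i_h+2$ and $j_{h+1}\le j_h-2$. Let $S_1,\dots,S_{d+2}$ be the corresponding fragments. By Lemma~\ref{lem:uncross}(b), each $U_h=S_1\cup\dots\cup S_h$ is a fragment, with $U_h^*=S_1^*\cap\dots\cap S_h^*$.

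For $h\le d+1$, vertex number $i_h+1$ of $P$ lies in $S_{h+1}\cap U_h^*$, and vertex number $j_h-1$ of $P'$ lies in $S_{h+1}^*\cap U_h$. Applying Lemma~\ref{lem:uncross}(b) to $S_{h+1}$ and $U_h^*$ shows that $S_{h+1}\cap U_h^*$ is a fragment. It is contained in $U_{h+1}\setminus U_h$. We have found $d+1$ disjoint fragments, each meeting $N$, which is impossible.

There are at most $|W|$ possible sums, and at most $d^2\ell^2$ choices of $b,b',P,P'$. So at most $2d^2\ell^2(d+1)|W|<|W|(|W|-1)$ ordered pairs of distinct vertices of $W$ lie in a common separator.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose we know a vertex $r_1$ that has degree at most $d$ in some $\ell$-connected spanning subgraph $H_0$ of $H$, and suppose that $n\ge2d^2\ell^2(d+1)+2$. Then in $\poly(\ell,d)\cdot\tO(D+\sqrt n)$ deterministic rounds we can make $H$ $(\ell+1)$-connected, by adding links of weight $O(\log(\ell+1))\cdot\tau(H)$. The number of links added is at most $n\cdot\poly(\ell,\log n)$.
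\end{lemma}

\begin{proof}
Run $\textsc{Pass}(r_1)$, and let $H_1$ be the result. Choose any set $W$ of the size required by Lemma~\ref{lem:pairs}, and any set $W'$ of $\ell+1$ vertices. For each pair $r_2,r_3$ of distinct vertices of $W$, start from $H_1$, run $\textsc{Pass}(r_2)$ and $\textsc{Pass}(r_3)$, and then run $\textsc{Pass}(r)$ for all $r\in W'$. Output the lightest result.

Every result is $(\ell+1)$-connected, because no separator can contain all of $W'$. It is obtained by $\ell+4$ passes, which bounds the number of links.

Every fragment $S$ of $H_1$ has $r_1\in\Gamma(S)$. By Lemma~\ref{lem:uncross}(c), the same holds in $H_0$, so $S$ contains one of the at most $d$ neighbors of $r_1$ in $H_0$. By Lemma~\ref{lem:pairs}, some pair $r_2,r_3\in W$ lies in no separator of $H_1$. For this pair, no fragment remains after the third pass. The later passes then add nothing, since $\tau=0$. So this result has weight $O(\log(\ell+1))\cdot\tau(H)$, by Lemma~\ref{lem:pass}.
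\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with an MST \cite{KP}. For $\ell=1,\dots,k-1$, apply Lemma~\ref{lem:step} with $H_0=H$ and with a vertex $r_1$ of minimum degree in $H$. The bound on the number of links in that lemma does not depend on $d$. So $H$ always has at most $n\cdot\poly(k,\log n)$ edges, and a single value $d=\poly(k,\log n)$ works for all $\ell$.

If $n<2d^2k^2(d+1)+2$, we do not run this algorithm. Instead we collect the whole graph at one vertex, in $O(n^2)=\poly(k,\log n)$ rounds, and use the sequential $O(\log^2k)$-approximation of \cite{FL}. In both cases the running time is as claimed.

Let $G^*$ be an optimal solution, of weight $\OPT$. Let $H$ be the $\ell$-connected subgraph built so far, and let $S$ be one of its fragments. The graph $G^*-\Gamma(S)$ is $(k-\ell)$-connected, so at least $k-\ell$ edges of $G^*$ cover $S$. Giving each link of $G^*$ the value $1/(k-\ell)$ shows that $\tau(H)\le\OPT/(k-\ell)$. The MST has weight at most $\OPT$. Hence the output has weight at most
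\[
\OPT+\sum_{\ell=1}^{k-1}\frac{O(\log k)}{k-\ell}\,\OPT=O(\log^2k)\cdot\OPT.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aug}]
Let $\ell=k-1$. If $n$ is below the threshold in the previous proof, collect the graph at one vertex and solve the problem there.

Otherwise, run the previous algorithm up to connectivity $\ell$, allowing it to choose only edges of $H$. The other edges of $G$ are used only for communication. This gives an $\ell$-connected spanning subgraph $H_0\subseteq H$ of minimum degree $\poly(k,\log n)$. Now apply Lemma~\ref{lem:step} to $H$, and recall that $\tau(H)$ is at most the weight of an optimal augmentation.
\end{proof}

\section{Applications}\label{sec:app}

\textbf{Computing the Vertex Connectivity:} When there are no links, a failed probe certifies that a fragment exists. This gives a deterministic algorithm for the value computed by the randomized algorithm of \cite{JM}, with a larger polynomial dependence on $\kappa$.

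\begin{corollary}\label{cor:kappa}
The vertex connectivity $\kappa$ of a connected network can be computed deterministically in $\poly(\kappa)\cdot\tO(D+\sqrt n)$ rounds in the CONGEST model.
\end{corollary}

\begin{proof}
For $\ell=1,2,\dots,n-2$, we test whether the $\ell$-connected graph $G$ is $(\ell+1)$-connected, and stop at the first negative answer. To do so, take $H=G$ and run the first scale of $\textsc{Pass}(r)$ for $\ell+1$ distinct roots. Lemma~\ref{lem:probe}, the validity of $T$ and the bound on the number of phases do not require $G$ to be $(\ell+1)$-connected.

If some probe fails, then $\cL(v)\neq\emptyset$, so a fragment exists. If none fails, then $T$ ends empty for every root. Every separator would then have to contain all $\ell+1$ roots, so there is none.
\end{proof}

\noindent\textbf{Parallel and Sequential Algorithms:} The same algorithm is efficient in centralized models.

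\begin{corollary}\label{cor:pram}
For polynomially bounded integer weights, there is a deterministic $O(\log^2k)$-approximation algorithm for $k$-VCSS with $m\cdot\poly(k,\log n)$ work and $\poly(k,\log n)$ depth, where $m=|E|$.
\end{corollary}

\begin{proof}
The algorithm consists of $\poly(k,\log n)$ exchanges between neighbors and applications of (P1)--(P3). All of them take place on graphs with $m\cdot\poly(k,\log n)$ edges. The tasks (P1) and (P2) have standard deterministic implementations with near-linear work and polylogarithmic depth. The same holds for (P3), up to a factor of $\poly(1/\eps)$ \cite{RGHZL}. When $n$ is below the threshold, the algorithm of \cite{FL} takes $\poly(n)=\poly(k,\log n)$ time.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We adapt the known lower bounds for MST and TAP \cite{DHK,CD} to vertex connectivity.

\begin{theorem}\label{thm:lb}
Fix $k\ge2$ and a polynomial $\alpha(n)$. Every CONGEST algorithm that finds an $\alpha(n)$-approximation for weighted $k$-VCSS with high probability needs $\Omega(\sqrt n/\log n)$ rounds on some graphs of diameter $O(\log n)$. It also needs $\Omega(D)$ rounds on some graphs of arbitrarily large diameter $D$.
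\end{theorem}

\begin{proof}
For a graph $J$, let $J[k]$ be obtained by replacing each vertex with a $k$-clique, and each edge with a complete bipartite \emph{bundle}. If $J$ has at least two vertices, then $J[k]$ is $k$-connected exactly when $J$ is connected. The network $J$ can simulate $J[k]$ with constant slowdown. Let $n$ be the number of vertices of $J[k]$, and let $M=\lceil\alpha(n)\rceil n^2+1$. Edges inside the cliques always have weight $1$.

Das Sarma et al.\ \cite{DHK} show that, on some networks $J$ of logarithmic diameter, deciding whether a marked spanning subgraph $J'$ is connected takes $\Omega(\sqrt n/\log n)$ rounds, even with randomization. Give weight $1$ to the bundles of $J'$, and weight $M$ to the edges of all other bundles. An $\alpha(n)$-approximation avoids all edges of weight $M$ exactly when $J'$ is connected. This can be checked in $O(\log n)$ more rounds.

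For the second bound, let $J$ be a cycle, and fix two antipodal bundles. The edges of the first have weight $M$, and those of the second have weight either $1$ or $M^2$. All other edges have weight $1$. In the first case, an $\alpha(n)$-approximation must avoid the first bundle. In the second case it must avoid the second bundle, and so it must use the first. The endpoints of the first bundle need $\Omega(D)$ rounds to tell the two cases apart.
\end{proof}

\section{Discussion}\label{sec:dis}

We have shown that weighted vertex connectivity can be approximated deterministically in nearly the time of an MST computation, for any polylogarithmic $k$. Two gaps remain.

First, our ratio is constant only for fixed $k$, whereas the best sequential ratios are independent of $k$ \cite{BN,CV,Nutov}. We lose one logarithmic factor by raising the connectivity one unit at a time, and another in Claim~\ref{cl:charge}. Can either loss be avoided within the same number of rounds?

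Second, the polynomial dependence on $k$ in the running time is large, and we made no attempt to optimize it. It would be interesting to know whether any such dependence is necessary.

Finally, creating new terminals is harmless here because every vertex must be highly connected. Extending this way of controlling congestion to problems with Steiner vertices, and to general pairwise requirements, is a natural next step.

\end{document}
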